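\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sg}{\mathfrak{S}}

\begin{document}

\title[Practical shifted primes]{An asymptotic formula for the number of practical shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed odd $h$, we show that the number of primes $p\le x$ with $p-h$ practical is asymptotic to $c(h)x/\log^2x$, where $c(h)>0$ is the sum of an explicit series. Analogous formulas hold for integers with dense divisors and for $\varphi$-practical numbers.
\end{abstract}

\maketitle

\section{Introduction}

How often is a shifted prime a practical number? Guo and Weingartner \cite{GW} obtained upper and lower bounds, which Pomerance and Weingartner \cite{PW} sharpened. The bounds in \cite{PW} differ by a power of $\log x$. In this paper we prove an asymptotic formula and determine its constant factor.

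We use the following special case of the framework of \cite{PDD,PW}. Let $g$ be a multiplicative function with $n\le g(n)\le\sigma(n)$, where $\sigma$ is the sum-of-divisors function, and let
\begin{equation}\label{theta}
\theta(n)=\alpha g(n)+\beta\qquad(\alpha\ge1,\ \beta\ge0,\ \alpha+\beta\ge2).
\end{equation}
The letters $p$, $q$, $\ell$ always denote primes. Write $n(q)$ for the largest divisor of $n$ whose prime factors are all less than $q$, and define
$$
\B=\B_\theta=\{n\ge1:\ q\le\theta(n(q))\text{ for every }q\mid n\}.
$$
Given an integer $h\neq0$, let $S_h(x)$ be the number of primes $p\le x$ with $p-h\in\B$. If some prime $\ell\le\theta(1)$ does not divide $h$, then \cite[Thm.~1]{PW} gives
\begin{equation}\label{PWbounds}
\frac{x}{(\log x)^{3.1648}}<S_h(x)\ll\frac{x}{\log^2x}
\end{equation}
for large $x$, in each of the three examples below.

\begin{theorem}\label{thm1}
Let $\theta$ be as in \eqref{theta} and let $h\ne0$ be fixed. For $x\ge2$,
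\begin{equation}\label{main}
S_h(x)=\frac{c_\theta(h)\,x}{\log^2x}+O_{\theta,h}\left(\frac{x}{\log^3x}\right),
\end{equation}
where, with $\gamma$ denoting Euler's constant,
\begin{equation}\label{const}
c_\theta(h)=\frac1{1-e^{-\gamma}}\sum_{\substack{n\in\B\\(n,h)=1}}\frac1n
\Biggl(\sum_{\substack{\ell\le\theta(n)\\ \ell\nmid h}}\frac{\ell\log\ell}{(\ell-1)^2}-\log n\Biggr)
\prod_{\substack{\ell\le\theta(n)\\ \ell\nmid nh}}\left(1-\frac1{\ell-1}\right).
\end{equation}
The series converges absolutely. Its sum is positive if and only if some prime $\ell\le\theta(1)$ does not divide $h$.
\end{theorem}

\subsection{Practical numbers}
A positive integer $n$ is \emph{practical} if each of $1,2,\ldots,n$ is a sum of distinct divisors of $n$. By the work of Stewart \cite{Stew} and Sierpi\'nski \cite{Sier}, these integers form the set $\B_\theta$ with $\theta(n)=\sigma(n)+1$. Pomerance and Weingartner \cite[Sec.~1]{PW} conjectured that the upper bound in \eqref{PWbounds} is the true order of magnitude when $h$ is odd. Since $\theta(1)=2$, Theorem \ref{thm1} gives the following stronger statement.

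\begin{corollary}\label{Pcor}
For fixed odd $h$, the number of primes $p\le x$ such that $p-h$ is practical equals
$$
\frac{c(h)\,x}{\log^2x}\left\{1+O_h\left(\frac1{\log x}\right)\right\},
$$
where $c(h)>0$ is given by \eqref{const} with $\theta(n)=\sigma(n)+1$.
\end{corollary}

\subsection{Integers with dense divisors}
Let $t\ge2$. An integer has \emph{$t$-dense} divisors if no ratio of consecutive divisors exceeds $t$. This is the case $\theta(n)=tn$, by Tenenbaum \cite[Lemma 2.2]{Ten86}. The number of such integers up to $x$ is asymptotic to $c_tx/\log x$ \cite{PDD}, and \cite[Cor.~3]{CF} shows that
$(1-e^{-\gamma})c_t=\log t-\gamma+O(e^{-\sqrt{\log t}})$.
Write $c_t(h)$ for the constant \eqref{const} in this case.

\begin{corollary}\label{Dcor}
For fixed $h\ne0$ and all $t\ge2$,
$$
(1-e^{-\gamma})\,c_t(h)=\log t-\gamma+\sum_{\ell\nmid h}\frac{\log\ell}{(\ell-1)^2}-\sum_{\ell\mid h}\frac{\log\ell}{\ell-1}+O_h\bigl(e^{-\sqrt{\log t}}\bigr).
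$$
\end{corollary}

In particular, $c_t(1)>c_t$ for large $t$. Thus $p-1$ is more likely to have $t$-dense divisors than a random integer of the same size.

\subsection{$\varphi$-practical numbers}
If $X^n-1$ has a divisor in $\mathbb{Z}[X]$ of each degree from $1$ to $n$, then $n$ is said to be \emph{$\varphi$-practical}. Thompson \cite{Thom} proved that an even number has this property exactly when it lies in $\B_\theta$ with $\theta(n)=n+1$.

\begin{corollary}\label{Phicor}
For fixed odd $h$, the number of primes $p\le x$ such that $p-h$ is $\varphi$-practical is given by the right-hand side of \eqref{main}, with $\theta(n)=n+1$ and $c_\theta(h)>0$.
\end{corollary}

\subsection{Correlations with $\Lambda$ and $\mu$}
Theorem \ref{thm1} is a consequence of two other results. Define the singular series $\Sg(n)=\prod_\ell s_\ell(n)$, where
$$
s_\ell(n)=\begin{cases}
0&\text{if $\ell$ divides both $n$ and $h$},\\
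\ell/(\ell-1)&\text{if $\ell$ divides exactly one of $n$ and $h$},\\
1-(\ell-1)^{-2}&\text{if $\ell\nmid nh$}.
\end{cases}
$$
Let $\Lambda$ and $\mu$ be the von Mangoldt and M\"obius functions, taken to vanish at non-positive integers, and put
$$
W(x)=\sum_{n\le x,\ n\in\B}\Sg(n).
$$

\begin{theorem}\label{thm2}
Let $\theta$ be as in \eqref{theta}, and fix $h\neq0$ and $A>0$. For $x\ge2$,
$$
\sum_{n\le x,\ n\in\B}\Lambda(n+h)=W(x)+O\left(\frac{x}{\log^Ax}\right),
\qquad
\sum_{n\le x,\ n\in\B}\mu(n+h)\ll\frac{x}{\log^Ax}.
$$
\end{theorem}

\begin{theorem}\label{thm3}
Let $\theta$ be as in \eqref{theta} and fix $h\neq0$. For $x\ge2$,
$$
W(x)=\frac{c_\theta(h)\,x}{\log x}+O\left(\frac{x}{\log^2x}\right).
$$
\end{theorem}

The deep input to Theorem \ref{thm2} is a bilinear estimate from a recent preprint of Hughes \cite{Hug}, quoted below as Lemma \ref{lemH}. It rests on the determinant method of OpenAI \cite{OAI} and L\"u, Wang and Wu \cite{LWW}. Hughes uses it to compare $\sum_{n\le x}\Lambda(n+h)f(n)$ with a sieve model, for multiplicative $f$ with $|f|\le1$. His error term is $O(x(\log x)^{-1/2+\varepsilon})$, and he shows that $o(x/\log x)$ is impossible in that generality \cite[Thm.~3 and Prop.~4]{Hug}. Our main term is only of size $x/\log x$, and membership in $\B$ is not a multiplicative condition. Lemmas \ref{lemfew} and \ref{lemE} deal with these two obstacles.

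Theorem \ref{thm3} does not depend on \cite{Hug}. Its proof adapts to the weight $\Sg$ two techniques of Weingartner, namely the integral equation of \cite{IDD3,PDD} and the Dirichlet series identity by which the constant factor is evaluated in \cite{CF}. For related results on $\B$ in residue classes, see \cite{SW}.

Implied constants may depend on $\theta$, $h$, $A$ and on parameters chosen in terms of these. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$, and $\Omega(n)$ for the number of prime factors counted with multiplicity. We will often use that
$$
\max(2,n)\le\theta(n)\ll\sigma(n)\ll n\log\log 3n .
$$

\section{Proof of Theorem \ref{thm2}}

Let $x$ be large. Put $L=\log x$, $w=\exp(\sqrt L)$ and
$$
\Lambda_w(n)=1_{P^-(n)>w}\prod_{\ell\le w}\frac{\ell}{\ell-1}.
$$
In this section, $E$ stands for either $\Lambda-\Lambda_w$ or $\mu$. We have $E(n)\ll L$ for $n\le 2x$.

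Given a constant $b\ge2$, let $y_i=\exp\bigl((8b)^{i-1}L^{1/8}\bigr)$, and let $N$ be the largest integer with $y_N^b\le\exp(L^{1/4})$. Then
$$
N=\frac{\log L}{8\log 8b}+O(1).
$$
For $1\le i\le N$, the \emph{band} $\mathcal{P}_i$ is the set of primes in $(y_i,y_i^b]$. Note that $\sum_{p\in\mathcal{P}_i}1/p\ll1$. For $T\subset\{1,\ldots,N\}$, let $\mathcal{A}_T$ be the set of products formed by taking one prime from each $\mathcal{P}_i$ with $i\in T$.

\begin{lemma}[Hughes]\label{lemH}
Fix $b\ge2$, $A>0$ and $h\ne0$. There is an integer $K=K(b,A)\ge1$ such that
$$
\sum_{m\ge1}\ \Biggl|\sum_{\substack{a\in\mathcal{A}_T\\ x<am+h\le2x}}E(am+h)\prod_{p\mid a}\xi(p)\Biggr|\ll\frac{x}{L^A},
$$
uniformly for all $T$ with $|T|=K$ and all complex numbers $\xi(p)$ with $|\xi(p)|\le1$.
\end{lemma}

This is \cite[Thm.~12]{Hug} with $c=b$, $\vartheta=1/4$, $\kappa=1/8$ and $\nu=-h$. It gives no information about integers that have prime factors in fewer than $K$ bands. The next lemma shows that such integers are extremely rare in $\B$. It is important that $b$ is chosen independently of $K$.

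\begin{lemma}\label{lemfew}
For every $A>0$ there is a number $b=b(A)\ge2$ with the following property. For every fixed $K$, the number of $n\in\B\cap(x/2,3x]$ that have prime factors in fewer than $K$ bands is $\ll x/L^A$.
\end{lemma}

\begin{proof}
Let $n$ be such an integer, and let $n_i$ be its largest divisor with $P^+(n_i)\le y_i$. Suppose that $n$ has no prime factor in $\mathcal{P}_i$. Then either $n_i=n>x/2$, or
$y_i^b<P^-(n/n_i)\le\theta(n_i)$.
In both cases $\log n_i\ge\frac b2\log y_i$, as $x$ is large. Hence
$$
\frac b2(N-K)\le\sum_{i=1}^N\frac{\log n_i}{\log y_i}
=\sum_{p^k\|n}k\log p\sum_{\substack{i\le N\\ y_i\ge p}}\frac1{\log y_i}\le2\,\Omega(n).
$$
It follows that $\Omega(n)\ge b\log L/(40\log8b)$ for large $x$. On the other hand,
$$
\sum_{n\le3x}(3/2)^{\Omega(n)}\le3x\prod_{p\le3x}\left(1-\frac{3}{2p}\right)^{-1}\ll xL^{3/2}.
$$
So any $b\ge 2$ with $b\log(3/2)\ge40(A+2)\log8b$ will do.
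\end{proof}

Whether $am\in\B$ depends on the sizes of the individual primes in $a$. Confining each of them to a short interval would cost a factor $L^{CK}$, which Lemma \ref{lemH} cannot absorb because $K$ grows with $A$. We will instead describe the dependence by $3K$ inequalities, and remove each of them at a cost of $O(\log L)$ with the following standard device.

\begin{lemma}\label{lemsep}
Let $0<\delta<1/2$ and $U\ge2$. There is a function $\eta$ with $\int_{\mathbb R}|\eta(\tau)|\,d\tau\ll\log(U/\delta)$, such that
$H(u)=\int_{\mathbb R}\eta(\tau)e^{i\tau u}d\tau$
takes values in $[0,1]$, vanishes for $u\le-\delta$, and equals $1$ for $\delta\le u\le U$.
\end{lemma}

\begin{proof}
Let $H$ be the convolution of $1_{[0,U+\delta]}$ and $(2\delta)^{-1}1_{[-\delta,\delta]}$. Its Fourier transform is $\ll\min(U,|\tau|^{-1},\delta^{-1}\tau^{-2})$. Now apply Fourier inversion.
\end{proof}

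\begin{lemma}\label{lemE}
For every $A>0$,
$$
\sum_{\substack{n\in\B\\ x<n+h\le2x}}E(n+h)\ll\frac{x}{L^A}.
$$
\end{lemma}

\begin{proof}
Take $b=b(A+1)$ from Lemma \ref{lemfew}, and then $K=K(b,A+1)$ from Lemma \ref{lemH}. For $T=\{i_1<\cdots<i_K\}$, let $\B(T)$ be the set of $n\in\B$ with these two properties: the first $K$ bands that contain a prime factor of $n$ are $\mathcal{P}_{i_1},\ldots,\mathcal{P}_{i_K}$; and for each $j$, the least prime factor $p_j$ of $n$ in $\mathcal{P}_{i_j}$ satisfies $p_j^2\nmid n$.

The sets $\B(T)$ are disjoint, and there are $O((\log L)^K)$ of them. Only $O(x/y_1)$ integers up to $3x$ are divisible by the square of a prime exceeding $y_1$. By Lemma \ref{lemfew}, the $n$ that lie in no $\B(T)$ therefore contribute $O(x/L^A)$ to our sum. It remains to prove that, for each $T$,
\begin{equation}\label{goal}
\Sigma_T:=\sum_{\substack{n\in\B(T)\\ x<n+h\le2x}}E(n+h)\ll\frac{x(\log L)^{3K}}{L^{A+1}}.
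\end{equation}

Put $z_j=y_{i_j}$ and $z_{K+1}=\infty$. For an integer $m$, let $m_j$ be its largest divisor with $P^+(m_j)\le z_j$. Let $\mathcal{M}$ be the set of $m\le3x$ such that $m_1\in\B$ and $m$ has no prime factor in any band $\mathcal{P}_i$ with $i<i_K$, $i\notin T$. For $a=p_1\cdots p_K\in\mathcal{A}_T$, where $p_j\in\mathcal{P}_{i_j}$, put $a_j=p_1\cdots p_j$ and $a_0=1$.

We claim that $(m,a)\mapsto ma$ is a bijection onto $\B(T)\cap[1,3x]$ from the set of pairs in $\mathcal{M}\times\mathcal{A}_T$ that satisfy $ma\le3x$ and, for $1\le j\le K$,
\begin{align}
p_j&<P^-(m/m_j),\label{c1}\\
p_j&\le\theta(m_ja_{j-1}),\label{c2}\\
q&\le\theta(m(q)a_j)\qquad(q\mid m,\ z_j<q\le z_{j+1}).\label{c3}
\end{align}
Indeed, \eqref{c1} says that $p_j$ is the least prime factor of $ma$ in $\mathcal{P}_{i_j}$ and is not repeated. Given \eqref{c1}, the conditions $m_1\in\B$, \eqref{c2} and \eqref{c3} are exactly the inequalities that define $ma\in\B$.

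If \eqref{c1} holds for all $j$, then $(m,a)=1$. Since $p\le g(p)\le p+1$, \eqref{theta} then gives
\begin{equation}\label{approx}
\log\theta(ka_j)=\log(\alpha g(k))+\log a_j+O(1/y_1)\qquad(k\mid m,\ 1\le j\le K).
\end{equation}
Accordingly, for $1\le j\le K$, we define
\begin{align*}
u_j&=\log P^-(m/m_j)-\log p_j,\\
u_{K+j}&=\log(\alpha g(m_j))+\log a_{j-1}-\log p_j,\\
u_{2K+j}&=\min_{\substack{q\mid m\\ z_j<q\le z_{j+1}}}\log\frac{\alpha g(m(q))}{q}+\log a_j,
\end{align*}
with two modifications. In $u_{K+1}$ we use $\theta(m_1)$ in place of $\alpha g(m_1)$. If the first term on the right is $+\infty$, because $m=m_j$ or the minimum is empty, we replace it by $L$. For $1\le k\le3K$ we then have $|u_k|\le2L$ and
\begin{equation}\label{linear}
u_k=v_k(m)+\sum_{j=1}^K\varepsilon_{kj}\log p_j,
\end{equation}
where $v_k(m)$ is real and independent of $a$. The coefficients $\varepsilon_{kj}\in\{0,\pm1\}$ depend only on $k$ and $j$, and for each $k$ at least one of them is non-zero.

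Let $\delta=L^{-A-3}$, and let $H$ be as in Lemma \ref{lemsep} with $U=2L$. Call a pair $(m,a)$ \emph{critical} if $|u_k|<\delta$ for some $k$. Since $1/y_1=o(\delta)$, \eqref{approx} shows that a non-critical pair satisfies \eqref{c1}--\eqref{c3} for all $j$ if and only if every $u_k$ is positive. For non-critical pairs, the indicator function of these conditions is thus $\prod_kH(u_k)$.

To count the critical pairs, fix $m$ and $k$, choose $j$ with $\varepsilon_{kj}\ne0$, and fix all prime factors of $a$ other than $p_j$. The inequality $|u_k|<\delta$ confines $\log p_j$ to an interval of length $2\delta$. Comparing with a sum over integers, we see that the sum of $1/p_j$ is $\ll\delta+1/y_1\ll\delta$. Hence the number of critical pairs with $ma\le3x$ is at most
$$
\sum_{m\le3x}\ \sum_{a:\,(m,a)\text{ critical}}\frac{3x}{ma}\ll\delta xL.
$$
As $E(am+h)\ll L$, we obtain
$$
\Sigma_T=\sum_{m\in\mathcal{M}}\ \sum_{\substack{a\in\mathcal{A}_T\\ x<am+h\le2x}}E(am+h)\prod_{k=1}^{3K}H(u_k)+O\left(\frac{x}{L^{A+1}}\right).
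$$

Now write $H(u_k)=\int\eta(\tau_k)e^{i\tau_ku_k}d\tau_k$. By \eqref{linear}, for given $\tau_1,\ldots,\tau_{3K}$,
$$
\prod_ke^{i\tau_ku_k}=\exp\Bigl(i\sum_k\tau_kv_k(m)\Bigr)\prod_{p\mid a}\xi(p),
$$
where $\xi(p)=p^{\,i\sum_k\tau_k\varepsilon_{kj}}$ for $p\in\mathcal{P}_{i_j}$. The first factor has modulus $1$ and does not involve $a$. By Lemma \ref{lemH}, the resulting sum over $m$ and $a$ is $\ll x/L^{A+1}$, uniformly in the $\tau_k$. Each of the $3K$ integrations costs a factor $O(\log L)$. This proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{lemmodel}
For every $A>0$,
$$
\sum_{\substack{n\in\B\\ x<n+h\le2x}}\bigl(\Lambda_w(n+h)-\Sg(n)\bigr)\ll\frac{x}{L^A}.
$$
\end{lemma}

\begin{proof}
Each term is $O(L)$. Let $Y=\exp(L^{3/4})$. By \cite[Thm.~III.5.1]{Ten}, the number of $n\le3x$ with $P^+(n)\le Y$ is $\ll x\exp(-L^{1/4}/2)$. Of the other $n\le3x$, only $O(x/Y)$ are divisible by $P^+(n)^2$. Both sets may be ignored.

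The remaining $n$ in the sum are, without repetition, the numbers $mq$ with $m\in\B$, $m\le3x/Y$ and $q\in\mathcal{Q}_m$, where $\mathcal{Q}_m$ is the set of primes $q$ with
$$
\max(Y,P^+(m))<q\le\theta(m),\qquad x<mq+h\le2x.
$$
Thus $\mathcal{Q}_m$ consists of all primes in some subinterval of $(Y,X]$, where $X=3x/m$.

If $(m,h)>1$ or $mh$ is odd, then $\Lambda_w(mq+h)=\Sg(mq)=0$. Otherwise, no prime $\ell\le w$ with $\ell\mid mh$ divides $mq+h$. For squarefree $d$ coprime to $mh$, the condition $d\mid mq+h$ puts $q$ in one reduced class modulo $d$. We apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $\exp(L^{2/3})=w^{L^{1/6}}$, and bound the remainders by the Bombieri--Vinogradov theorem. As $\log X\ge L^{3/4}$, this yields
$$
\sum_{q\in\mathcal{Q}_m}\Lambda_w(mq+h)=|\mathcal{Q}_m|\prod_{\ell\le w}\frac{\ell}{\ell-1}\prod_{\substack{\ell\le w\\ \ell\nmid mh}}\left(1-\frac1{\ell-1}\right)+O\left(\frac{X}{L^{A+1}}\right),
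$$
uniformly in $m$. For every $q\in\mathcal{Q}_m$, the two products combine to give
$$
\prod_{\ell\le w}s_\ell(mq)=\Sg(mq)\bigl(1+O(L/w)\bigr),
$$
because $mq$ has $O(L)$ prime factors. Summing over $m$ completes the proof.
\end{proof}

Theorem \ref{thm2} follows by applying Lemmas \ref{lemE} and \ref{lemmodel} with $x/2,x/4,\ldots$ in place of $x$, and estimating the terms with $n\ll\sqrt x$ trivially.

\section{Proof of Theorem \ref{thm3}}

Put $\rho(n)=\Sg(n)$ if $n\in\B$, and $\rho(n)=0$ otherwise. Define
$$
\varpi(n)=\frac{1_{n\in\B}}{n}\prod_{\ell\le\theta(n)}\left(1-\frac1\ell\right)s_\ell(n),
\qquad
\Delta(n)=\sum_{\substack{\ell\le\theta(n)\\ \ell\nmid h}}\frac{\ell\log\ell}{(\ell-1)^2}-\log n.
$$
In this notation, \eqref{const} reads $(1-e^{-\gamma})c_\theta(h)=\sum_n\varpi(n)\Delta(n)$. Lemma \ref{lemasym} will give the asymptotic formula with some constant $c$, and Lemma \ref{lemconst} will show that $c=c_\theta(h)$. Together they prove Theorem \ref{thm3}.

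We need three known results. First, \cite[Cor.~4]{PW}, applied to the larger set $\B_{(\alpha+\beta)(\sigma+1)}$, gives $\sum_{n\le x,\,n\in\B}(\sigma(n)/n)^2\ll x/\log2x$. Both $\Sg(n)$ and $\theta(n)/n$ are $\ll\sigma(n)/n$, so
\begin{equation}\label{upper}
W(x)\le\sum_{n\le x}\rho(n)\frac{\theta(n)}{n}\ll\frac{x}{\log2x}\qquad(x\ge1).
\end{equation}

Second, let $\omega$ be Buchstab's function, with $\omega(u)=0$ for $u<1$ and $\omega(1)=1$. It is continuous except at $u=1$. Let $\Phi(X,y)$ be the number of $r\le X$ with $P^-(r)>y$, and let $V(y)=\prod_{\ell\le y}(1-1/\ell)$. By the first two lemmas of \cite[Sec.~2]{PDD},
\begin{equation}\label{omega}
|\omega(u)-e^{-\gamma}|+|\omega'(u)|\ll e^{-u}\qquad(u\ge0),
\end{equation}
where $\omega'$ is the right derivative, and
\begin{equation}\label{Phi}
\Phi(X,y)=e^\gamma\omega(u)XV(y)+O\left(\frac{y}{\log y}+\frac{Xe^{-u/3}}{\log^2y}\right)
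\end{equation}
for $X\ge y\ge2$ and $u=\log X/\log y$.

Third, let $D(v)$ be defined by $D(v)=0$ for $v<1$ and
\begin{equation}\label{Deq}
D(v)+\int_1^vD(s)\,\omega\Bigl(\frac vs-1\Bigr)\frac{ds}{s}=1\qquad(v\ge1).
\end{equation}
This is the function $d(v-1)$ of \cite{IDD3}, and \cite[Thm.~1]{IDD3} states that
\begin{equation}\label{Dasym}
D(v)=\frac{1}{(1-e^{-\gamma})v}+O(v^{-3})\qquad(v\ge1).
\end{equation}

Let $f$ be the multiplicative function on the odd integers with $f(\ell^k)=s_\ell(\ell)/s_\ell(1)$ for $k\ge1$. Thus $f(\ell^k)=0$ if $\ell\mid h$, and $f(\ell^k)=(\ell-1)/(\ell-2)$ otherwise. As in \cite{PDD}, we cut the factorization of $n$ at the least prime $q\mid n$ with $q>\theta(n(q))$, if there is one. Since $\theta(m)\ge P^+(m)$, we find that every $n\ge1$ has exactly one representation
\begin{equation}\label{fact}
n=mr,\qquad m\in\B,\quad P^-(r)>\theta(m).
\end{equation}
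Here $r$ is odd and coprime to $m$, so that $\Sg(n)=\Sg(m)f(r)$. For $y\ge2$, put
$$
\Phi_f(X,y)=\sum_{\substack{r\le X\\ P^-(r)>y}}f(r),\qquad
V_f(y)=V(y)\prod_{\ell>y}\left(1+\frac{f(\ell)-1}{\ell}\right).
$$
Every prime $\ell$ satisfies
\begin{equation}\label{mean}
s_\ell(1)+\frac{s_\ell(\ell)-s_\ell(1)}{\ell}=1.
\end{equation}
From this and Mertens' formula we get
\begin{equation}\label{Vf}
\varpi(m)=\frac{\rho(m)V_f(\theta(m))}{m},\qquad
V_f(y)=\frac{e^{-\gamma}}{\log y}+O\left(\frac1{\log^2y}\right).
\end{equation}

\begin{lemma}\label{lemPhi}
Let $X>0$, $y\ge2$ and $u=\max(0,\log X/\log y)$. Then
$$
\Phi_f(X,y)=1_{X\ge1}+XV_f(y)+X\,\frac{\omega(u)-e^{-\gamma}}{\log y}
+O\left(\frac{Xe^{-u/3}}{\log^2y}+1_{X\ge y}\,\frac{y}{\log y}\right).
$$
\end{lemma}

\begin{proof}
For $X<y$ we have $\Phi_f(X,y)=1_{X\ge1}$ and $\omega(u)=0$, so the claim follows from \eqref{Vf}. Let $X\ge y$. Write $f(r)=\sum_{d\mid r}G(d)$, where $G(d)=\mu^2(d)\prod_{\ell\mid d}(f(\ell)-1)\ll d^{-3/4}$. Then
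$$
\Phi_f(X,y)-XV_f(y)=\sum_{P^-(d)>y}G(d)\left\{\Phi\Bigl(\frac Xd,y\Bigr)-\frac XdV(y)\right\}.
$$
By \eqref{omega}, \eqref{Phi} and Mertens' formula, the term $d=1$ equals $X(\omega(u)-e^{-\gamma})/\log y$ up to the stated error, which also absorbs the term $1_{X\ge1}$.

Let $\varepsilon=1/(3\log y)<1/2$. We have $\Phi(Z,y)-ZV(y)\ll Z^{1-\varepsilon}$ for all $Z>0$. This is trivial for $Z<y$, and follows from \eqref{omega} and \eqref{Phi} for $Z\ge y$. Hence the terms with $d>1$ contribute
$\ll X^{1-\varepsilon}\sum_{d>y}d^{-5/4}\ll Xe^{-u/3}y^{-1/4}$,
which is acceptable.
\end{proof}

\begin{lemma}\label{lemeq}
We have
\begin{equation}\label{total}
\sum_{m\ge1}\varpi(m)=1.
\end{equation}
Moreover, there is a constant $C_0$ such that $F(v)=e^{-v}W(e^v)$ satisfies
\begin{equation}\label{Feq}
F(v)+\int_1^vF(s)\,\omega\Bigl(\frac vs-1\Bigr)\frac{ds}{s}=C_0+O(v^{-2})\qquad(v\ge1).
\end{equation}
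\end{lemma}

\begin{proof}
Let $x=e^v$. Multiplying out the factors $s_\ell(n)=s_\ell(1)+(s_\ell(\ell)-s_\ell(1))1_{\ell\mid n}$ gives $\Sg(n)=\sum_{d\mid n}G_0(d)$, where $G_0(d)\ll d^{-3/4}$, and $\sum_dG_0(d)/d=1$ by \eqref{mean}. Together with \eqref{fact}, this shows that
\begin{equation}\label{funeq}
x+O(x^{1/4})=\sum_{n\le x}\Sg(n)=\sum_{m\ge1}\rho(m)\,\Phi_f\Bigl(\frac xm,\theta(m)\Bigr).
\end{equation}

Put $u_m=\max\bigl(0,\log(x/m)/\log\theta(m)\bigr)$. As $u_m\ge v/\log\theta(m)-1$, we have $e^{-u_m/3}\ll e^{-\kappa v/\log2m}$ for some constant $\kappa>0$. Grouping the $m$ with $e^{j-1}\le2m<e^j$ and using \eqref{upper}, we obtain
\begin{equation}\label{err1}
\sum_{m\ge1}\frac{\rho(m)\theta(m)e^{-u_m/3}}{m^2\log^22m}\ll\sum_{j\ge1}\frac{e^{-\kappa v/j}}{j^3}\ll\frac1{v^2}.
\end{equation}
Also by \eqref{upper},
\begin{equation}\label{err2}
\frac1x\sum_{m\le\sqrt x}\frac{\rho(m)\theta(m)}{\log2m}\ll\frac1{v^2}.
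\end{equation}
We insert Lemma \ref{lemPhi} into \eqref{funeq} and divide by $x$. Since $x/m\ge\theta(m)$ implies $m\le\sqrt x$, the error terms are covered by \eqref{err1} and \eqref{err2}. The result is
$$
F(v)=1-\sum_{m\ge1}\varpi(m)+\sum_{m\ge1}\frac{\rho(m)}{m}\cdot\frac{e^{-\gamma}-\omega(u_m)}{\log\theta(m)}+O(v^{-2}).
$$
By \eqref{upper}, $F(v)\ll1/v$ and $\sum_m\rho(m)/(m\log2m)$ converges. Letting $v\to\infty$, we obtain \eqref{total} by dominated convergence.

In the last sum, $m=1$ and $m=2$ contribute $O(v^{-2})$. For $m\ge3$ we replace $\theta(m)$ by $m$, both in the denominator and in $u_m$. This changes $u_m$ into
$$
u_m'=u_m\left(1+\frac{\log(\theta(m)/m)}{\log m}\right).
$$
Unless $u_m<1\le u_m'$, \eqref{omega} shows that the $m$-th term changes by at most a constant times the $m$-th term of \eqref{err1}. If $u_m<1\le u_m'$, then $m\le\sqrt x$ and $1/m<\theta(m)/x$, so these terms are covered by \eqref{err2}. Therefore
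$$
F(v)=\sum_{m\ge3}\frac{\rho(m)}{m}\,k(\log m)+O(v^{-2}),\qquad k(s):=\frac{e^{-\gamma}-\omega(v/s-1)}{s}.
$$

The sum over $m$ equals
$$
\int_1^\infty k(s)e^{-s}\,dW(e^s)=\int_1^\infty k(s)F(s)\,ds+\int_1^\infty k(s)\,dF(s).
$$
The function $k$ has a jump of size $2/v$ at $s=v/2$. Elsewhere it is continuous and piecewise smooth, with $k'(s)\ll s^{-2}e^{-v/(2s)}$, and we have $k(1)\ll e^{-v}$. Since $F(s)\ll1/s$, integration by parts shows that the last integral is $O(v^{-2})$. This gives \eqref{Feq} with $C_0=e^{-\gamma}\int_1^\infty F(s)\,ds/s$.
\end{proof}

\begin{lemma}\label{lemasym}
There is a constant $c$ such that $W(x)=cx/\log x+O(x/\log^2x)$.
\end{lemma}

\begin{proof}
For locally bounded measurable functions on $[1,\infty)$, let
$$
(f_1*f_2)(v)=\int_1^vf_1(s)f_2(v/s)\,\frac{ds}{s}.
$$
This product is commutative and associative. Put $\omega_1(v)=\omega(v-1)$ and $F_1=F-C_0D$. Equations \eqref{Deq} and \eqref{Feq} give
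$$
D+D*\omega_1=1,\qquad F_1+F_1*\omega_1=R,
$$
where $R(v)\ll v^{-2}$. Convolving the second equation with $D$ and using the first, we find that $M:=F_1*1=R*D$. By \eqref{Dasym},
$$
M(v)=\frac1{(1-e^{-\gamma})v}\int_1^vR(s)\,ds+O\left(\frac1{v^3}\int_1^v|R(s)|s^2\,ds\right)=\frac{C_1}{v}+O(v^{-2})
$$
for some constant $C_1$. If we set $M(v)=0$ for $v<1$, the final estimate holds for all $v>0$.

The measure $d\omega_1$, including its unit mass at $2$, satisfies $\int z^2\,|d\omega_1(z)|<\infty$ by \eqref{omega}. Fubini's theorem therefore gives
$$
(F_1*\omega_1)(v)=\int_{[2,\infty)}M(v/z)\,d\omega_1(z)=\frac{C_2}{v}+O(v^{-2})
$$
for some constant $C_2$. Hence $F=C_0D+R-F_1*\omega_1$ has the form $c/v+O(v^{-2})$.
\end{proof}

To identify $c$, we extend \eqref{total} to an identity in a parameter $z$, which is the analogue of \cite[Lemma 1]{CF}. For $z\ge0$, put $Z_\ell(z)=1$ if $\ell\mid h$, and
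$$
Z_\ell(z)=\frac{\ell-2}{\ell-1}+\frac1{\ell^{1+z}-1}\qquad(\ell\nmid h).
$$
Let
$$
\psi_m(z)=-z\log m-\sum_{\ell\le\theta(m)}\log Z_\ell(z).
$$
Then $\psi_m(0)=0$ and $\psi_m'(0)=\Delta(m)$.

\begin{lemma}\label{lemDir}
For $z>0$ we have $\sum_{m\ge1}\varpi(m)e^{\psi_m(z)}=1$.
\end{lemma}

\begin{proof}
The series $\sum_n\Sg(n)n^{-1-z}$ converges to a positive number. It is an Euler product, whose factor at $\ell$ is
$$
s_\ell(1)+\frac{s_\ell(\ell)}{\ell^{1+z}-1}=\frac{\ell}{\ell-1}Z_\ell(z).
$$
Sorting $n$ according to the value of $m$ in \eqref{fact}, we get
$$
\prod_\ell\frac{\ell}{\ell-1}Z_\ell(z)=\sum_{m\in\B}\frac1{m^{1+z}}\prod_{\ell\le\theta(m)}s_\ell(m)\prod_{\ell>\theta(m)}\frac{\ell}{\ell-1}Z_\ell(z).
$$
Now divide both sides by the product on the left.
\end{proof}

\begin{lemma}\label{lemconst}
The series $\sum_m\varpi(m)\Delta(m)$ converges absolutely to $(1-e^{-\gamma})c$, where $c$ is the constant in Lemma \ref{lemasym}.
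\end{lemma}

\begin{proof}
Let $Q(s)=\sum_{\log m>s}\varpi(m)$. By \eqref{Vf}, Lemma \ref{lemasym} and partial summation, $sQ(s)$ is bounded for $s>0$, and
\begin{equation}\label{tail}
\lim_{s\to\infty}sQ(s)=ce^{-\gamma}.
\end{equation}
Put
$$
I(u)=\int_0^u\frac{1-e^{-s}}{s}\,ds,\qquad J(u)=1-e^{I(u)-u}.
$$
The function $J$ is increasing, with $0\le J(u)\le1$ and $J(u)\ll u^2$. Subtracting \eqref{total} from the identity in Lemma \ref{lemDir}, we have, for $0<z\le1$,
\begin{equation}\label{balance}
\sum_{m\ge1}\varpi(m)\,\frac{e^{\psi_m(z)}-1+J(z\log m)}{z}=\frac1z\sum_{m\ge1}\varpi(m)J(z\log m).
\end{equation}
We compute the limit of each side as $z\to0^+$.

Uniformly for $0\le z\le1$, we have
$$
-\frac{Z_\ell'(z)}{Z_\ell(z)}=\frac{\log\ell}{\ell^{1+z}}+O\left(\frac{\log\ell}{\ell^2}\right).
$$
Let $\lambda_m=1+\log(\theta(m)/m)$. The estimate $\sum_{\ell\le y}(\log\ell)/\ell=\log y+O(1)$ and partial summation give
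$$
\psi_m'(z)=\frac{1-m^{-z}}{z}-\log m+O(\lambda_m)\qquad(0<z\le1).
$$
Integrating, we obtain $\psi_m(z)=I(u)-u+O(z\lambda_m)$, where $u=z\log m$. Consequently, for some constant $C$,
$$
\bigl|e^{\psi_m(z)}-1+J(u)\bigr|=\bigl|e^{\psi_m(z)}-e^{I(u)-u}\bigr|\le e^{Cz\lambda_m}-1\le ze^{C\lambda_m}\ll z(\log\log3m)^C.
$$
The series $\sum_m\varpi(m)(\log\log3m)^C$ converges, since $Q(s)\ll1/s$. For fixed $m$, the fraction on the left of \eqref{balance} tends to $\psi_m'(0)=\Delta(m)$. By dominated convergence, the left side tends to $\sum_m\varpi(m)\Delta(m)$, and this series converges absolutely.

The right side of \eqref{balance} equals
$$
\int_0^\infty\frac{J'(u)}{u}\cdot\frac uz\,Q\Bigl(\frac uz\Bigr)\,du.
$$
As in the proof of \cite[Lemma 4]{CF},
$$
\frac{J'(u)}{u}=\frac{u-1+e^{-u}}{u^2}\,e^{I(u)-u}=\frac{d}{du}\Bigl(I'(u)e^{I(u)}\Bigr).
$$
Since $I'(0)=1$ and $I(u)=\gamma+\log u+o(1)$ as $u\to\infty$, this non-negative function has integral $e^\gamma-1$ over $(0,\infty)$. By \eqref{tail} and dominated convergence, the right side of \eqref{balance} tends to $ce^{-\gamma}(e^\gamma-1)=(1-e^{-\gamma})c$.
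\end{proof}

\section{Proofs of Theorem \ref{thm1} and its corollaries}

\subsection{Proof of Theorem \ref{thm1}}
Proper prime powers contribute $O(\sqrt x)$ to the first sum in Theorem \ref{thm2}. Theorems \ref{thm2} and \ref{thm3} thus give
$$
\sum_{p\le x,\ p-h\in\B}\log p=\frac{c_\theta(h)\,x}{\log x}+O\left(\frac{x}{\log^2x}\right),
$$
and \eqref{main} follows by partial summation. Absolute convergence was shown in Lemma \ref{lemconst}.

Suppose that every prime $\ell\le\theta(1)$ divides $h$. Then each $n\in\B$ other than $1$ shares a factor with $h$. Hence $W(x)$ is bounded and $c_\theta(h)=0$.

In the opposite case, \cite[Lemma 5]{PW} shows that the number of $n\le x$ with $n\in\B$ and $(n,h)=1$ is $\gg x/\log x$. If $nh$ is even, then
$$
\Sg(n)\ge2\prod_{\ell>2}\left(1-\frac1{(\ell-1)^2}\right)\ge1 .
$$
If $nh$ is odd, then $\Sg(2n)\ge1$ for the same reason. Also $2n\in\B$, because $\theta(1)\ge2$ and $\theta(2k)\ge\theta(k)$ for odd $k$. Thus $W(2x)\gg x/\log x$, and $c_\theta(h)>0$ by Theorem \ref{thm3}.

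\subsection{Proof of Corollaries \ref{Pcor} and \ref{Phicor}}
Apply Theorem \ref{thm1} with $\alpha=\beta=1$, and with $g(n)=\sigma(n)$ or $g(n)=n$. In both cases $\theta(1)=2$, so the constant is positive for odd $h$. For Corollary \ref{Phicor}, note that $p-h$ is even whenever $p>2$.

\subsection{Proof of Corollary \ref{Dcor}}
The prime number theorem gives
$$
\sum_{\ell\le y}\frac{\log\ell}{\ell-1}=\log y-\gamma+O\bigl(e^{-\sqrt{\log y}}\bigr);
$$
see \cite[Sec.~5]{CF}. We take $y=\theta(n)=tn$ and use $\ell/(\ell-1)^2=(\ell-1)^{-1}+(\ell-1)^{-2}$. Uniformly for $n\ge1$ and $t\ge2$, we get
$$
\Delta(n)=\log t-\gamma+\sum_{\ell\nmid h}\frac{\log\ell}{(\ell-1)^2}-\sum_{\ell\mid h}\frac{\log\ell}{\ell-1}+O_h\bigl(e^{-\sqrt{\log t}}\bigr).
$$
The weights $\varpi(n)$ are non-negative and have sum $1$, by \eqref{total}. Multiplying by $\varpi(n)$ and summing over $n$ gives the corollary.

\end{document}
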